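\documentclass{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\Sg}{\mathbb S}
\newcommand{\Id}{\mathrm{Id}}\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}\newcommand{\Pol}{\mathcal P}
\newcommand{\Cont}{\mathcal C}
\newcommand{\umap}{\mbox{\textit{(umap)}}}
\newcommand{\uap}{\mbox{\textit{(uap)}}}
\newcommand{\umbs}{\mbox{\textit{(umbs)}}}
\newcommand{\UP}{\ensuremath{(\mathcal U)}}
\newcommand{\Sy}[1]{\ensuremath{(\mathcal S_{#1})}}
\newcommand{\I}[1]{\ensuremath{(\mathcal I_{#1})}}
\newcommand{\J}[1]{\ensuremath{(\mathcal J_{#1})}}

\title{Metric unconditionality beyond finite cotype\\ and even exponents}
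\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf R\'esum\'e } Nous supprimons l'hypoth\`ese de cotype dans la
caract\'erisation de Neuwirth de la propri\'et\'e d'approximation
inconditionnelle m\'etrique, puis nous traitons les espaces $\Cont_E(\T)$ et
$L^p_E(\T)$ lorsque $p$ n'est pas un entier pair.

\medskip\noindent{\bf Abstract } We show that Neuwirth's characterization of
the metric unconditional approximation property \umap\ holds in every
separable Banach space, whatever its cotype. For the translation invariant
spaces $L^1_E(\T)$ and $\Cont_E(\T)$, block unconditionality alone is
sufficient. If $p$ is not an even integer, \umap\ in $L^p_E(\T)$ amounts to a
symmetry of limit distributions, and so passes to all larger exponents. The
arithmetical conditions known to be necessary for such $p$ are sufficient for
metric unconditional basic sequences, but not for \umap: there is a set $E$
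such that $L^p_E(\T)$ has \umap\ exactly when $p$ is even. Furthermore, every
half-line of exponents that contains $2$ is the exact range of \umap\ for
some~$E$.

\section{Introduction}

This paper compares two properties of a separable Banach space.

\smallskip\noindent{\bf (umap) } For each $\eta>0$, the identity has a
$(1+\eta)$-unconditional expansion into operators of finite rank.

\smallskip\noindent{\bf (u) } Block unconditionality: the norm of the sum of
an initial vector and of a remote one hardly depends on their relative sign.

\smallskip
The first is due to Casazza and Kalton \cite{CaK}. Neuwirth
\cite[Th.~5.3.1]{N} proved that a space \emph{of finite cotype} has \umap\ if
and only if it is block unconditional for some unconditional commuting
approximating sequence. When the approximating sequence is shrinking, one may
argue on the dual side instead: see Lima \cite{Lima} and Cowell and Kalton
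\cite{CoK}. That approach needs a separable dual, which $\Cont_E(\T)$ never has
for infinite $E$.

Neuwirth applied his theorem to the span $L^p_E$ of a set of characters
$E\subseteq\Z$. For even $p$, he showed that $L^p_E$ has \umap\ if and only if
$E$ satisfies an arithmetical condition \J{p/2}, and that $E$ is a metric
unconditional basic sequence \umbs\ if and only if it satisfies a condition
\I{p/2}. For the other exponents he obtained necessary conditions \J\infty\
and \I\infty\ \cite[Th.~8.2.1 and 3.4.2]{N}. He asked in \cite[\S13.3]{N}
whether these are sufficient, whether block unconditionality implies \umap\ in
$L^1_E$ and $\Cont_E$, and whether $L^p_E$, $p$ not even, may have \umap\ when
$\Cont_E$ does not. We know of no earlier answer to these questions, and we
settle them here.

In Section~\ref{s:gen}, we remove the cotype assumption from the general
characterization (Th.~\ref{t:gen}).

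In Section~\ref{s:tis}, we show that for $L^1_E$ and $\Cont_E$ no
unconditional approximating sequence need be given in advance. We also
characterize \umap\ in $L^p_E$, $p$ not even, by a property of asymptotic
symmetry which is monotone in $p$ (Th.~\ref{t:tis}). In general Banach spaces,
and even in homogeneous ones, the unconditional sequence cannot be dispensed
with (Prop.~\ref{p:hom}).

Section~\ref{s:ar} deals with the arithmetical conditions. For $p$ not even,
\I\infty\ characterizes \umbs\ (Th.~\ref{t:umbs}), whereas \J\infty\ implies
\umap\ for no such $p$ (Th.~\ref{t:J}).

In Section~\ref{s:crit}, we show that \umap\ may set in at any prescribed
exponent of $[1,2]$ (Th.~\ref{t:crit}). Section~\ref{s:sum} gathers the
results and states the case that we leave open.

\medskip\noindent{\bf Notation and definitions }
$\T$ is the unit circle, $m$ is the Haar probability on $\T^d$, and
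$\e_n(t)=t^n$. For $A\subseteq\Z^d$, $\Pol_A$ is the space of trigonometric
polynomials with spectrum in $A$. The group of signs $\Sg$ is $\T$ in the
complex case and $\{-1,1\}$ in the real case. A statement without
qualification holds in both cases.

An approximating sequence (a.s.) on $X$ is a sequence of finite rank operators
$T_k$ that tends pointwise to $\Id$; we put $T_0=0$. It is unconditional with
constant $C$ if $\|\sum_{k\le n}\epsilon_k(T_k-T_{k-1})\|\le C$ for all $n$
and $\epsilon_k\in\Sg$. The space has \uap\ if such a sequence exists, and
\umap\ if $C$ can be taken arbitrarily close to $1$. Given a commuting a.s.,
$X$ has $(u(T_k))$ if for all $n$ and $\eta>0$ there is $n'\ge n$ such that
\[
\bigl|\|\epsilon x+y\|-\|x+y\|\bigr|\le\eta\qquad
(\epsilon\in\Sg,\ x\in T_nB_X,\ y\in(\Id-T_{n'})B_X).
\]
If $X$ is a homogeneous Banach space on $\T$, then $X_E$ is the closure of
$\Pol_E$ in $X$. The set $E$ has \UP\ in $X$ if for each $\eta>0$ and finite
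$F\subseteq E$ there is a finite $G$, $F\subseteq G\subseteq E$, with
\begin{equation}\label{e:U}
\|\epsilon f+g\|\le(1+\eta)\|f+g\|\qquad
(\epsilon\in\Sg,\ f\in X_F,\ g\in X_{E\setminus G}).
\end{equation}
Since the projection onto $X_F$ is bounded, this agrees with
\cite[Def.~7.2.1]{N}. We use the following known facts.
\begin{itemize}
\item[(F1)] $X$ has \umap\ if and only if some a.s.\ $\{K_n\}$ satisfies
$\sup_{\epsilon\in\Sg}\|\Id-K_n+\epsilon K_n\|\to1$
(\cite[Th.~3.8]{CaK}, \cite[Lemma~8.1]{GKS}).
\item[(F2)] If $X$ has \umap, it has $(u(T_k))$ for some unconditional
commuting a.s.\ (\cite[Th.~5.3.1]{N}, which rests on \cite{GK}).
\item[(F3)] $E$ has \UP\ in $X$ if and only if $X_E$ has $(u(T_k))$ for one,
or for every, a.s.\ of multipliers. This holds if $X_E$ has \umap. If $X_E$
has \uap, it has an unconditional a.s.\ of multipliers. If $\Cont_E$ has
\umap, so has $X_E$ (\cite{Li}, \cite[7.1.1, 7.2.2, 7.2.3]{N}).
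\end{itemize}

\section{Property \umap\ without cotype}\label{s:gen}

\subsection{A spreading seminorm}

Let $\{T_k\}$ be a commuting a.s.\ on $X$, unconditional with constant $C$,
and suppose that $X$ has $(u(T_k))$. Scalars are real or complex according to
$\Sg$. For $c=(c_0,\dots,c_n)$ put
\[
N(c)=\lim_{k_1}\cdots\lim_{k_n}\Bigl\|c_0T_{k_1}
+\sum_{0<i<n}c_i(T_{k_{i+1}}-T_{k_i})+c_n(\Id-T_{k_n})\Bigr\|,
\]
the limits being taken along a free ultrafilter. For each $n$, this is a
seminorm with $N(1,\dots,1)=1$ and $N(c)\le C\max|c_i|$.

\begin{lem}\label{l:flip}
If $c_j=0$ and $\epsilon\in\Sg$, then $N(c)$ is unchanged when
$c_0,\dots,c_{j-1}$ are multiplied by~$\epsilon$.
\end{lem}
\begin{proof}
We may suppose $0<j<n$. Write the operator above as $A+B$, where $A$ collects
the terms with $i<j$. By homogeneity, assume $\|A\|,\|B\|\le1$. Fix
$k_1,\dots,k_j$, hence $A$, and let $\eta>0$. Choose $l$ with
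$\|T_lA-A\|\le\eta$, and let $l'$ be given by $(u(T_k))$ for $l$ and $\eta$.
The operator $B$ is a fixed linear combination of the $\Id-T_{k_i}$, $i>j$,
and $T_{l'}(\Id-T_k)=(\Id-T_k)T_{l'}$ tends to $0$ in norm. So
$\|T_{l'}B\|\le\eta$ for large $k_{j+1},\dots,k_n$. Applying $(u(T_k))$ to
$T_lAx$ and $(\Id-T_{l'})Bx$ for $x\in B_X$, we get
$\bigl|\|\epsilon A+B\|-\|A+B\|\bigr|\le5\eta$.
\end{proof}

The next proof averages over the position of the skipped blocks, as in
\cite{KW,N}. Cotype was used in \cite{N} to bound the cost of skipping. We
bound this cost by the unknown quantity itself, through a variant of the
doubling argument of \cite[\S5]{CoK}.

\begin{lem}\label{l:slow}
Let $\lambda(\delta)$ be the supremum of $N(c)$ over the sequences $c$ of any
length with $|c_i|\le1$ and $|c_{i+1}-c_i|\le\delta$. Then
$\lambda=\lim_{\delta\to0}\lambda(\delta)\le1$.
\end{lem}
\begin{proof}
Note that $\lambda\le C<\infty$. Let $c$ be such a sequence and fix integers
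$J\ge1$ and $L>2J$. For $0\le s<L$ put
$v^s_i=\min\{1,\operatorname{dist}(i-s,L\Z)/J\}$. The sequence $2v^s-1$ takes
values in $[-1,1]$ and its increments are at most $2/J$. Hence
\[
N(v^s)\le\tfrac12\bigl(1+N(2v^s-1)\bigr)\le\tfrac12\bigl(1+\lambda(2/J)\bigr).
\]
The zeros of $v^s$ split its support into intervals of length less than $L$.
On each interval, let $c^s$ be constant and equal to one of the values that
$c$ takes there. Lemma~\ref{l:flip} allows us to multiply $v^s$ by a separate
sign on each interval, so that $N(c^sv^s)\le N(v^s)$ by convexity. Therefore
$N(cv^s)\le N(v^s)+CL\delta$. The mean of $v^s_i$ over $s$ does not depend on
$i$ and is at least $1-2J/L$. Averaging over $s$, we obtain
\[
(1-2J/L)\lambda(\delta)\le\tfrac12\bigl(1+\lambda(2/J)\bigr)+CL\delta .
\]
Let $\delta\to0$, then $L\to\infty$, then $J\to\infty$. This gives
$\lambda\le(1+\lambda)/2$.
\end{proof}

\subsection{Main theorem: arithmetic means}

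\begin{thm}\label{t:gen}
A separable Banach space has \umap\ if and only if it has $(u(T_k))$ for an
unconditional commuting a.s.\ $\{T_k\}$. In that case {\rm(F1)} holds with
arithmetic means of suitable $T_k$.
\end{thm}
\begin{proof}
Necessity is (F2). Conversely, let $K=(T_{k_1}+\dots+T_{k_n})/n$. Then
$\Id-K+\epsilon K$ is the operator that defines $N(c)$ for
$c_i=i/n+\epsilon(n-i)/n$, and $N(c)\le\lambda(2/n)$. We may choose
$n\le k_1<\dots<k_n$ so that its norm is at most $\lambda(2/n)+1/n$ for all
$\epsilon$ in a finite $1/n$-net of $\Sg$. Call this mean $K_n$. Then
$\{K_n\}$ is an a.s.\ and
$\sup_\epsilon\|\Id-K_n+\epsilon K_n\|\le\lambda(2/n)+(1+C)/n$. We conclude by
Lemma~\ref{l:slow} and (F1).
\end{proof}

\section{Property \umap\ in translation invariant spaces}\label{s:tis}

\subsection{Asymptotic symmetry}

Call a sequence $g_j\in\Pol_E$ \emph{escaping} if each integer lies in the
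spectrum of only finitely many $g_j$. By compactness of $B_{X_F}\times\Sg$,
property \UP\ means that
\begin{equation}\label{e:seq}
\|f+\epsilon g_j\|-\|f+g_j\|\to0
\end{equation}
for all $f\in\Pol_E$, $\epsilon\in\Sg$ and bounded escaping $\{g_j\}$.

\begin{dfn}
Let $1\le p<\infty$. A tail law of order $p$ of $E$ is a weak limit, on
$\T\times\C$, of the laws of $t\mapsto(t,g_j(t))$ for an escaping sequence
bounded in $L^p$. The set $E$ has the property \Sy p of asymptotic symmetry if
all these laws are invariant under $(t,z)\mapsto(t,\epsilon z)$ for
$\epsilon\in\Sg$.
\end{dfn}

By tightness, every escaping sequence bounded in $L^p$ has a subsequence with
a tail law $\nu$, and $\int|z|^pd\nu<\infty$. Clearly \Sy p implies \Sy q for
$q\ge p$. Such limits belong to the method of random measures \cite{Al}; the
link between \umap\ and convergence in measure in $L^1$ goes back to
\cite{GKL}.

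We need the equimeasurability theorem of Plotkin and Rudin
(\cite{Pl}, \cite[Th.~I]{Ru}): if $p$ is not an even integer and two finite
families in $L^p$ of probability spaces satisfy
$\|1+\sum a_if_i\|_p=\|1+\sum a_ih_i\|_p$ for all complex $a_i$, then they
have the same joint law.

\begin{lem}\label{l:sym}
\Sy p implies \UP\ in $L^p$. The converse holds if $p$ is not an even integer.
\end{lem}
\begin{proof}
We may suppose that $E$ is infinite. Let $\{g_j\}$ be escaping and bounded in
$L^p$, with tail law $\nu$. For $f\in\Pol_E$ and $a\in\C$, the continuous
function $|f(t)+a\epsilon z|^p-|f(t)+az|^p$ is $O(1+|z|^{p-1})$. By uniform
integrability,
\begin{equation}\label{e:lim}
\|f+a\epsilon g_j\|_p^p-\|f+ag_j\|_p^p\to
\int\bigl(|f(t)+a\epsilon z|^p-|f(t)+az|^p\bigr)\,d\nu .
\end{equation}
Thus \Sy p implies (\ref{e:seq}).

Conversely, under \UP\ the integral in (\ref{e:lim}) always vanishes. Choose
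$n_0,\dots,n_k\in E$ such that the $n_i-n_0$ generate the same group $d\Z$ as
$E-n_0$, and put $w=zt^{-n_0}$. Take $f=\e_{n_0}+\sum_{i\ge1}a_i\e_{n_i}$. By
the equimeasurability theorem, the joint law of the $t^{n_i-n_0}$ and $w$
under $\nu$ is unchanged when $w$ is replaced by $\epsilon w$. So $(t^d,w)$
and $(t^d,\epsilon w)$ have the same law. As $g_j\e_{-n_0}$ has spectrum in
$d\Z$, the laws of $(t,w)$ and $(t,\epsilon w)$ are invariant under
multiplication of the first coordinate by $d$th roots of unity. Hence they
coincide.
\end{proof}

The following lemma is in the spirit of Meyer's localization of Riesz sets
\cite{Me}.

\begin{lem}\label{l:riesz}
If $E$ has real \Sy1, then every measure with spectrum in $E$ is absolutely
continuous.
\end{lem}
\begin{proof}
Let $\mu=h\,dm+\mu_s$ be the Lebesgue decomposition of such a measure, and let
$k\in\Z$. The projection $P_j$ onto the frequencies in $k+j\Z$ is a mean of
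$j$ translations with unimodular weights. So $P_j\mu_s$ is singular. Also
$P_jh\to\widehat h(k)\e_k$ in $L^1$, since this holds for polynomials. Fej\'er
means of a measure converge almost everywhere to the density of its absolutely
continuous part. We may therefore choose a Fej\'er mean $g_j$ of
$P_j\mu-\widehat\mu(k)\e_k$ for each $j$ so that
$g_j\to-\widehat{\mu_s}(k)\e_k$ in measure. This sequence is escaping and
bounded in $L^1$. Its tail law is symmetric only if $\widehat{\mu_s}(k)=0$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{t:tis}
Let $E\subseteq\Z$ and $1\le p<\infty$.
\begin{itemize}
\item[$(i)$] Let $X=L^p(\T)$ or $X=\Cont(\T)$. Then $X_E$ has \umap\ if and
only if $E$ has \UP\ in $X$.
\item[$(ii)$] If $p$ is not an even integer, then $L^p_E$ has \umap\ if and
only if $E$ has \Sy p. In that case $L^q_E$ has \umap\ for all
$q\in[p,\infty)$.
\end{itemize}
\end{thm}
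\begin{proof}
Part $(ii)$ follows from $(i)$ and Lemma~\ref{l:sym}. In $(i)$, necessity is
(F3), and the case $1<p<\infty$ is \cite[Th.~7.2.3]{N}. Assume \UP.

\emph{The case $X=\Cont(\T)$.} Let $\eta,F,G$ be as in (\ref{e:U}). The
functional $f+g\mapsto f(1)-g(1)$ on $\Cont_F\oplus\Cont_{E\setminus G}$
extends to a measure of norm at most $1+\eta$. This yields a multiplier $M$ on
$\Cont(\T)$ of norm at most $1+\eta$, with symbol $1$ on $F$ and $-1$ on
$E\setminus G$. On $\Cont_E$, the operator $K=(\Id+M)/2$ has finite rank,
fixes $\Cont_F$ and satisfies $\|\Id-2K\|\le1+\eta$. So $\Cont_E$ has real
\umap\ by (F1). By (F3), it has an unconditional a.s.\ of multipliers, and
Theorem~\ref{t:gen} gives the complex case.

\emph{The case $X=L^1(\T)$.} Let $0<\eta<1$, and let $\eta_k>0$ satisfy
$\prod(1+\eta_k)\le1+\eta$. Start with an arbitrarily large $n_1$. Given
$n_k$, let $G_k$ be provided by (\ref{e:U}) for $\eta_k$ and
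$F_k=E\cap[-2n_k,2n_k]$, and choose $n_{k+1}\ge2n_k$ with
$G_k\subseteq[-n_{k+1},n_{k+1}]$. Let $T_k$ be the de la Vall\'ee Poussin
multiplier with symbol $1$ on $[-n_k,n_k]$ and $0$ off $[-2n_k,2n_k]$. Its
norm is at most $3$.

By Lemmas \ref{l:sym} and \ref{l:riesz}, the unit ball $B$ of $L^1_E$ is
compact for pointwise convergence of Fourier coefficients. This permits a
blocking argument in the manner of \cite{Jo}. Fix $n$. For any $a$, the open
sets $\{x\in B:\|(T_{l+1}-T_l)x\|<\eta/n\}$, $l>a$, cover $B$. Hence there are
$0=a_0<a_1<\dots<a_n$ such that each $x\in B$ admits $l_1,\dots,l_n$ with
\[
a_{i-1}<l_i<l_i+1<a_i,\qquad\|(T_{l_i+1}-T_{l_i})x\|<\eta/n .
\]
Put $x_0=T_{l_1}x$, $x_i=(T_{l_{i+1}}-T_{l_i+1})x$ for $0<i<n$, and
$x_n=(\Id-T_{l_n+1})x$. Then $x'=\sum x_i$ is within $\eta$ of $x$. We apply
(\ref{e:U}) at each of the $n$ gaps and use convexity:
\begin{equation}\label{e:unc}
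\Bigl\|\sum c_ix_i\Bigr\|\le(1+\eta)^2\qquad(c_i\in\operatorname{conv}\Sg).
\end{equation}
As $L^1$ has cotype $2$, it follows that $\sum_{i\ge1}\|x_i\|\le C\sqrt n$
with an absolute $C$. The operator $K=(T_{a_1}+\dots+T_{a_n})/n$ does not
depend on $x$. Since $T_{a_i}x_j$ equals $x_j$ for $j<i$ and $0$ for $j>i$,
\[
(\Id-K+\epsilon K)x'=\sum_{j=0}^n\frac{j+\epsilon(n-j)}n\,x_j
+\frac{\epsilon-1}n\sum_{i=1}^nT_{a_i}x_i .
\]
By (\ref{e:unc}), $\|\Id-K+\epsilon K\|\le(1+\eta)^2+6C/\sqrt n+7\eta$. As $K$
fixes the frequencies in $[-n_1,n_1]$, we conclude by (F1).
\end{proof}

\subsection{Other homogeneous spaces}

The next example shows that Theorem~\ref{t:tis}$(i)$ does not extend to all
homogeneous spaces. By (F3), it also shows that the word ``unconditional''
cannot be deleted from Theorem~\ref{t:gen}.

\begin{prp}\label{p:hom}
There is a homogeneous Banach space $X$ on $\T$ that fails \uap\ although $\Z$
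has complex \UP\ in $X$.
\end{prp}
\begin{proof}
Let $\varphi_k(\e^{\ii\theta})=(1-|\theta|/h_k)_+$ for $|\theta|\le\pi$. Its
Fourier coefficients are summable and lie in $[0,h_k]$. Let $D_k$ be the
projection onto the block $\{N_{k-1}<|n|\le N_k\}$, where $N_0=-1$. Choosing
in turn $h_k\le4^{-k}$ small and $N_k$ large, we may arrange that $h_k$
decreases and $\|\varphi_k-D_k\varphi_k\|_\infty\le2^{-k}$. Put
\[
\|f\|_X=\|f\|_2+\sup_{t\in\T}\sum_{k\ge1}|D_{k+1}f(t)-D_kf(t)| ,
\]
and let $X$ be the closure of the polynomials among the $f\in L^2$ with
$\|f\|_X<\infty$. It is homogeneous. If the spectrum of $f$ lies before the
$k$th block and that of $g$ after it, then $\|\epsilon f+g\|_X=\|f+g\|_X$.
This gives \UP.

The polynomials $f_K=\sum_{k\le K}D_k\varphi_k$ are bounded in $X$, because
$\varphi_k(t)$ decreases in $k$ and $\sum\|\varphi_k\|_2<\infty$. Let
$\{T_n\}$ be an a.s.\ of multipliers and $n_0=0$. Choose increasing sequences
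$k_j$ and $n_j$ alternately, so that $T_{n_1},\dots,T_{n_{j-1}}$ vanish on
block $k_j$ and the symbol of $T_{n_j}$ is within $8^{-j}$ of $1$ on blocks
$k_1,\dots,k_j$. For $j\le J$, the symbol of
$U_J=\sum_{i\le J}(-1)^i(T_{n_i}-T_{n_{i-1}})$ is within $1/2$ of $(-1)^j$ on
block $k_j$. Since $\widehat{\varphi_k}\ge0$ and $D_k\varphi_k(1)\ge1/2$, we
get $(-1)^j\operatorname{Re}D_{k_j}U_Jf_{k_J}(1)\ge1/4$. Thus
$\|U_Jf_{k_J}\|_X\ge(J-1)/2$ and $\{T_n\}$ is not unconditional. By (F3), $X$
fails \uap.
\end{proof}

\section{Arithmetical conditions for $p$ not an even integer}\label{s:ar}

Recall that $E$ is a \umbs\ in $L^p$ if deleting finitely many of its elements
brings its unconditionality constant arbitrarily close to $1$. A set is
$n$-independent if no integer is the sum of $n$ of its elements in two ways,
up to order. Property \I\infty\ says that $E$ has a cofinite $n$-independent
subset for each $n$. By \cite[Prop.~9.1.1]{N}, complex (\emph{vs.}\ real)
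\J\infty\ says the following: if $\zeta_1,\dots,\zeta_k$ are nonzero integers
with nonzero (\emph{vs.}\ odd) sum, then $|\sum\zeta_in_i|\to\infty$ when the
$n_i\in E$ are distinct and $\min|n_i|\to\infty$.

\subsection{Positive results: the method of moments}

\begin{thm}\label{t:umbs}
Let $1\le p<\infty$ not be an even integer. Then $E$ is a real or complex
\umbs\ in $L^p(\T)$ if and only if it has \I\infty.
\end{thm}
\begin{proof}
Necessity is \cite[Th.~3.4.2]{N}. Suppose that $E$ has \I\infty\ and is not a
complex \umbs. Then there are $c>1$ and, for each $n$, polynomials $f_n,f_n'$
with the same $n$-independent spectrum, such that
$|\widehat{f_n}|=|\widehat{f_n'}|$, $\|f_n\|_2=1$ and
$\|f_n'\|_p\ge c\|f_n\|_p$. Let $a$ be the sequence of coefficients of $f_n$.
For $k\le n$, the multinomial formula gives
\[
\int|f_n|^{2k}=\int|f'_n|^{2k}=\sum_{|\alpha|=k}\binom k\alpha^2|a^\alpha|^2
\le k!\,.
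\]
Along a subsequence, $|f_n|^2$ and $|f_n'|^2$ converge in law, together with
all their moments of positive real order. The two limits have mean $1$ and the
same integer moments, which are at most $k!$. So they coincide, and
$\|f_n'\|_p/\|f_n\|_p\to1$, a contradiction.
\end{proof}

\begin{prp}\label{p:mom}
Suppose there is $C$ such that, for each $n\ge1$, the inequality
$\|g\|_n\le Cn\|g\|_1$ holds on $\Pol_{E'}$ for some cofinite
$E'\subseteq E$. If $E$ has \J\infty, then $L^p_E$ has \umap\ for
$1\le p<\infty$.
\end{prp}
The first hypothesis holds for all Sidon sets.
\begin{proof}
Let $\nu$ be the tail law of an escaping $\{g_j\}$ bounded in $L^1$. All
moments pass to the limit, and $\exp(c|z|)$ is $\nu$-integrable for some
$c>0$. So $\nu$ is determined by the numbers $\int t^kz^a\bar z^b\,d\nu$. Each
frequency of $g_j^a\bar g_j^b$ has the form $\sum\zeta_in_i$ with distinct
$n_i$ in the spectrum of $g_j$, $\sum\zeta_i=a-b$ and $\sum|\zeta_i|\le a+b$.
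By \J\infty, the moments with $a-b$ nonzero (\emph{vs.}\ odd) vanish. Hence
\Sy1 holds and Theorem~\ref{t:tis} applies.
\end{proof}

\subsection{Block independence is not sufficient}

We shall remove the unbalanced relations from the spectrum of a polynomial,
one length at a time, while hardly changing its law. Call a finite set
$A\subseteq\Z^d$ \emph{$r$-flat} if for every $B\subseteq A$ with at most $r$
elements, some linear form on $\R^d$ equals $1$ on $B$. Equivalently, every
real relation $\sum_{a\in B}\zeta_aa=0$ on such a $B$ has $\sum\zeta_a=0$. As
in K\v r\'\i\v z's example \cite{Kr}, the new spectra are made of vectors with
most coordinates equal to $1$.

\begin{lem}\label{l:flat}
Let $p\ge2$, $r\ge80p$ and $\eta>0$. Let $A\subseteq\Z^d$ be $(r-1)$-flat and
$g\in\Pol_A$. There are a measure preserving map $\Phi\colon\T^{d'}\to\T^d$
and a polynomial $g'$ with $r$-flat spectrum such that
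$\|g'-g\circ\Phi\|_p<\eta$.
\end{lem}
\begin{proof}
Let $\mathcal B$ be the family of $r$-element subsets of $A$ that carry a
relation with nonzero sum, and let $B\in\mathcal B$. The relations on $B$ form
a line. Otherwise there would be a nonzero relation with zero sum, and we
could use it to eliminate an element from a relation with nonzero sum, against
$(r-1)$-flatness. This line is spanned by a primitive integer vector $\zeta$.
We have $\sigma=\sum\zeta_a\ne0$, and no $\zeta_a$ vanishes, so that
$|\zeta|_1\ge r$. The image of $\T^d$ under $t\mapsto(t^a)_{a\in B}$ is a
closed subgroup with annihilator $\Z\zeta$. It is therefore
$\{w\in\T^B:w^\zeta=1\}$.

For $z\in\T$, define $\beta(z)\in(-\pi,\pi]$ by
$\e^{\ii\beta(z)}=z^{-\sigma}$ and put
$\theta_a=\operatorname{sgn}(\zeta_a)\beta/|\zeta|_1$. The point
$(z\e^{\ii\theta_a(z)})_{a\in B}$ lies in that subgroup. So there is a Borel
map $h_B\colon\T\to\T^d$ with
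\[
h_B(z)^a=z\,\e^{\ii\theta_a(z)}\qquad(a\in B).
\]
Each $\theta_a$ is a symmetric random variable bounded by $\pi/r$.

Let $K$ be a large integer. For $z\in\T^{rK}$ and $a\in A$, put
$U_{B,a}(z)=\prod_kh_B(z_k)^a$. If $a\in B$, then
$U_{B,a}=z_1\cdots z_{rK}\,\e^{\ii\Theta}$ with $\Theta=\sum_k\theta_a(z_k)$.
Khinchin's inequality gives $\|\Theta\|_{pK}\le\sqrt{pK}\sqrt{rK}\,\pi/r$.
Since $\e^2\pi^2<80$,
\[
\Bigl\|\e^{\ii\Theta}-\sum_{j<K}\frac{(\ii\Theta)^j}{j!}\Bigr\|_p
\le\frac{\|\Theta\|_{pK}^K}{K!}\le\bigl(\e\pi\sqrt{p/r}\bigr)^K
\xrightarrow[K\to\infty]{}0 .
\]
The truncated series is a sum of functions of fewer than $K$ variables each.
Take a Fej\'er mean of it and multiply by $z_1\cdots z_{rK}$. We obtain a
polynomial $V_{B,a}$ with $\|V_{B,a}-U_{B,a}\|_p\to0$, each frequency of which
has fewer than $K$ coordinates different from $1$. For $a\notin B$, let
$V_{B,a}$ be any polynomial within $1/K$ of $U_{B,a}$ in $L^p$.

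Now take a separate variable $z_B\in\T^{rK}$ for each $B\in\mathcal B$, and
put
\[
\Phi(t,z)=t\prod_{B,k}h_B(z_{B,k}),\qquad
g'(t,z)=\sum_{a\in A}\widehat g(a)\,t^a\prod_BV_{B,a}(z_B).
\]
The map $\Phi$ preserves measure because it is a translation in $t$. Replacing
$V$ by $U$ in $g'$ gives $g\circ\Phi$. The factors depend on separate
variables and their number does not depend on $K$, so that
$\|g'-g\circ\Phi\|_p<\eta$ for large $K$.

Consider at most $r$ frequencies of $g'$, and let $B\subseteq A$ be the set of
their $t$-components. If $B\notin\mathcal B$, a linear form in the
$t$-component equals $1$ on all of them. If $B\in\mathcal B$, each of them has
fewer than $K$ exceptional coordinates among the $rK$ that belong to $z_B$.
One of these coordinates then equals $1$ for all of them.
\end{proof}

We return from $\T^d$ to $\T$ by the usual substitution
\begin{equation}\label{e:kappa}
\kappa_N(t)=(t,t^N,\dots,t^{N^{d-1}}).
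\end{equation}
It acts on frequencies by the homomorphism $a\mapsto\sum a_iN^{i-1}$, which is
injective on any given finite set for large $N$. In particular, the law of
$\kappa_N$ tends weakly to Haar measure.

\begin{thm}\label{t:J}
There is a set $E\subseteq\Z$ with complex \J\infty\ that fails real \Sy p for
every $p<\infty$. Thus $L^p_E$ has complex \umap\ for all even $p$ and fails
real \umap\ for all other $p$.
\end{thm}
\begin{proof}
For each integer $p\ge2$, fix an odd $r_p\ge80p$ and let
\[
h_p=t_1+\dots+t_{r_p-1}+(t_1\cdots t_{r_p-1})^{-1}.
\]
Its spectrum is $(r_p-1)$-flat. Its law is not symmetric, since
$\int h_p^{r_p}=r_p!$. So there is an odd Lipschitz function
$\varphi_p\colon\C\to\R$ of compact support with $\int\varphi_p(h_p)=2$.

Let $\{p_k\}$ take each integer value $p\ge2$ infinitely often. Apply
Lemma~\ref{l:flat} repeatedly to $h_{p_k}$, with small errors, until the
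spectrum is $k$-flat, and then use (\ref{e:kappa}). We obtain a finite
$A_k\subseteq\Z$ and $g_k\in\Pol_{A_k}$ with
\[
\|g_k\|_{p_k}\le r_{p_k}+1,\qquad\int\varphi_{p_k}(g_k)\,dm>1,
\]
such that every integer relation $\sum\zeta_in_i=0$ on $A_k$ with
$|\zeta|_1\le k$ has $\sum\zeta_i=0$. In particular $0\notin A_k$. Put
$E_k=N_kA_k$ and $E=\bigcup E_k$, where $N_k$ is a multiple of $N_{k-1}$ and
$N_k>k|n|$ for all $n\in E_1\cup\dots\cup E_{k-1}$.

Let $\sum\zeta_i\ne0$, $K\ge|\zeta|_1$ and $n_i\in\bigcup_{k\ge K}E_k$.
Suppose $\sum\zeta_in_i=0$. The terms from the last block $E_k$ involved add
up to a multiple of $N_k$, and the other terms to less than $N_k$ in modulus.
So both sums vanish. By descent, each block carries a relation of its own, and
then $\sum\zeta_i=0$, which is false. Hence $\sum\zeta_in_i$ is a nonzero
multiple of $N_K$. This proves complex \J\infty.

Given an integer $p\ge2$, the polynomials $g_k(t^{N_k})$ with $p_k=p$ form an
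escaping sequence bounded in $L^p$. Any tail law of a subsequence has
$\int\varphi_p(z)\,d\nu\ge1$. So real \Sy p fails for all these $p$, hence for
all $p$. The last assertion follows from \cite[Th.~8.2.1]{N} and
Theorem~\ref{t:tis}.
\end{proof}

\section{Examples for \umap: critical exponents}\label{s:crit}

For a probability $\mu$ on a torus, put $M_\mu h(t)=\int h(st)\,d\mu(s)$. Our
aim is to make $M_\mu$ act almost as a root of unity on a space $\Pol_A$ in
the norm of $L^q$, although $\Pol_A$ contains an asymmetric function of
bounded $L^p$ norm for a given $p<q$. We first control the symbol of $M_\mu$,
which amounts to $q=2$, and then descend from $2$ to $q$.

In the lemmas of this section, $1\le p<2$, $\ell$ is an odd prime,
$\F=\Z/\ell\Z$ and $\omega=\e^{2\pi\ii/\ell}$.

\subsection{One function, two spectra}

The characters of $\F^n$ are the functions $x\mapsto\omega^{\xi\cdot x}$. The
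weight of a frequency $\xi$ is the number of its nonzero coordinates. The
first lemma is a form of the failure of heat smoothing below $L^2$, for which
see \cite{HS}. We claim no novelty for this phenomenon, and only prove the
form that we need. Complex noise parameters are used in a related way in
\cite{EI}.

\begin{lem}\label{l:two}
Let $\rho>1$. For each $\eta>0$ there are $n$, $D>0$ and a uniformly
distributed $b\colon\F^n\to\F$ with the following property. For
$k\in\F\setminus\{0\}$, the function $\omega^{kb}$ has two approximants within
$\eta$ in $L^p$: a low one, whose frequencies have weight at most $D$, and a
high one, whose frequencies have weight at least $\rho D$.
\end{lem}
\begin{proof}
If the statement holds for $\rho_1$ and $\rho_2$, it holds for $\rho_1\rho_2$.
Indeed, choose $b_1$ with error $\eta/2$, then $b_2$ with a much smaller
error, and let $b=b_1(b_2(y_1),\dots,b_2(y_{n_1}))$. Each character in the low
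approximant of $\omega^{kb_1}$ becomes a product of at most $D_1$ independent
factors $\omega^{k_ib_2(y_i)}$, $k_i\ne0$. Replacing them by their low
approximants gives weights at most $D_1D_2$. The high approximants are treated
in the same way. It therefore suffices to obtain one $\rho>1$.

For $k\ne0$, write $\omega^{ky^2}=c+v(y)$, where $v$ has mean zero on $\F$.
The Gauss sum gives $|c|^2=1/\ell$, so that $\alpha=\|v\|_2^2=1-1/\ell$. Expand
\[
F(z)=\prod_{i=1}^n\bigl(c+zv(y_i)\bigr)=\sum_jz^jF_j .
\]
The frequencies of $F_j$ have weight $j$, and the numbers $\|F_j\|_2^2$ form
the binomial law with parameters $n$ and $\alpha$. So for each
$\alpha'<\alpha$,
\begin{equation}\label{e:high}
\Bigl\|F(1)-\sum_{j\ge\alpha'n}F_j\Bigr\|_p\xrightarrow[n\to\infty]{}0 .
\end{equation}

Put $N_p(z)=\|c+zv\|_p\ge|c|$. The continuous function
$\Delta=\log(N_2/N_p)$ is nonnegative. If it vanished on $\T$, then $|c+zv|$
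and $|c-zv|$ would be constant on $\F$ for each $z\in\T$. Then
$\operatorname{Re}(\bar czv)$ would be constant, hence zero, and so $v=0$.
Thus $\int_\T\Delta\,dm>0$. For $R>1$, let $O$ be the outer function on
$\{|z|<R\}$ with boundary modulus $N_p$. The Poisson kernel of this disc at
the point $1$ is at least $(R-1)/(R+1)$. Therefore
\[
\log|O(1)|\le\tfrac12\log(1-\alpha+\alpha R^2)
-\frac{R-1}{R+1}\int_\T\Delta(Rz)\,dm(z).
\]
Divided by $\log R$, the right side tends to
$\alpha-\frac12\int_\T\Delta\,dm$ as $R\to1$. We may thus fix $R>1$ and
$0<\beta<\alpha$ with $|O(1)|\le R^\beta$.

The $L^p$-valued analytic function $H=(O(1)/O)^nF$ is bounded by $R^{\beta n}$
on the disc, by the maximum principle. Its $j$th Taylor coefficient $H_j$ has
norm at most $R^{\beta n-j}$ and lies in the span of $F_0,\dots,F_j$. As
$H(1)=F(1)$, we have for each $\beta'>\beta$
\begin{equation}\label{e:low}
\Bigl\|F(1)-\sum_{j\le\beta'n}H_j\Bigr\|_p\xrightarrow[n\to\infty]{}0 .
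\end{equation}
Choose $\beta'<\alpha'<\alpha$ so that (\ref{e:low}) holds for all $k\ne0$,
and let $b=y_0+y_1^2+\dots+y_n^2$. By (\ref{e:high}) and (\ref{e:low}), any
$\rho\in(1,\alpha'/\beta')$ will do, with $D=\beta'n+1$ and $n$ large.
\end{proof}

For a probability $\mu$ on $\F^d$, write
$\mu[\xi=j]=\mu\{s:\xi\cdot s=j\}$.

\begin{lem}\label{l:steer}
Let $\delta>0$. For each $\eta>0$ there are $d$, a probability $\mu$ on $\F^d$
and functions $f,f_0,f_1$ on $\F^d$ such that $|f|=1$, $\|f_j-f\|_p<\eta$, and
every frequency $\xi$ of $f_j$ satisfies $\xi\ne0$ and
$\mu[\xi=j]\ge1-\delta$.
\end{lem}
\begin{proof}
For $\delta=1-1/\ell$, take $d=1$, $\mu$ uniform and $f=f_0=f_1=\omega^x$. It
now suffices to pass from $\delta$ to $(1-1/(2\ell))\delta$ with an
arbitrarily small additional error.

Let $\delta'=\delta/(2\ell d)$. Apply Lemma~\ref{l:two} with $\rho$ so large
that $(1-\delta')^\rho\le\delta'$, and with a very small error. Define
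$\tau\in(0,1)$ by $\tau^D=1-\delta'$. Let $\nu$ be the product probability on
$\F^n$ under which each coordinate is set to $0$ with probability $\tau$ and
is drawn uniformly otherwise. If $\xi'$ has weight $w$, then the law of
$\xi'\cdot y$ is the mixture of the point mass at $0$ and of the uniform law,
with weights $\tau^w$ and $1-\tau^w$. Thus $\nu[\xi'=0]\ge1-\delta'$ for the
frequencies of a low approximant, and $\nu[\xi'=k]\ge(1-\delta')/\ell$ for all
$k\in\F$ for those of a high one.

Introduce variables $y_{s,i}\in\F^n$ for $s\in\F^d$ and $1\le i\le d$. The map
\[
\Phi(x,y)=x+\sum_s\bigl(b(y_{s,1}),\dots,b(y_{s,d})\bigr)
\]
preserves measure. Put $f'=f\circ\Phi$. We have
\[
f_j\circ\Phi=\sum_\xi\widehat{f_j}(\xi)\,\omega^{\xi\cdot x}
\prod_s\prod_{i:\,\xi_i\ne0}\omega^{\xi_ib(y_{s,i})}.
\]
Define $f_j'$ by replacing each factor $\omega^{\xi_ib(y_{s,i})}$ with its low
approximant if $\xi\cdot s=j$, and with its high approximant otherwise. The
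error is as small as we wish. Let $\mu'$ be the law of the following point:
draw $s$ according to $\mu$, put $x=s$, draw $y_{s,1},\dots,y_{s,d}$
independently according to $\nu$, and set the other variables to $0$.

Let $\xi'$ be a frequency of $f_j'$ and let $\xi\ne0$ be its $x$-component.
Given $s$, the probability that $\xi'$ takes the value $j$ is at least
$(1-\delta')^d$ if $\xi\cdot s=j$. Otherwise it is at least
$(1-\delta')/\ell$, because some $\xi_i$ is nonzero. Hence
\[
\mu'[\xi'=j]\ge(1-\delta')^d(1-\delta+\delta/\ell)
\ge1-\delta+\delta/(2\ell).\qedhere
\]
\end{proof}

The map $\e^{\ii\theta}\mapsto\lfloor\ell\theta/2\pi\rfloor$ from $\T$ to $\F$
preserves measure and turns multiplication by $\omega$ into addition of $1$.
Composed with it, $\omega^{kx}$ has its spectrum in $k+\ell\Z$. We compose in
each variable, take Fej\'er means, and carry $\mu$ to the $\ell$th roots of
unity. For $\delta<1/2$, Lemma~\ref{l:steer} then yields a unimodular $f$ on
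$\T^d$, disjoint finite sets $A_0,A_1\subseteq\Z^d\setminus\{0\}$, polynomials
$f_j\in\Pol_{A_j}$ and a finitely supported probability $\mu$ such that
\begin{equation}\label{e:symbol}
\|f_j-f\|_p<\eta,\qquad
\Bigl|\int s^a\,d\mu(s)-\omega^j\Bigr|\le2\delta\quad(a\in A_j).
\end{equation}

\subsection{From $L^2$ to $L^q$}

We need two classical theorems. Let $1<q<2$ and $1/q+1/q'=1$. By Bourgain
\cite[Th.~1]{Bo}, for each $N$ there is $B\subseteq\{1,\dots,N\}$ with
$|B|\ge N^{2/q'}$ and $\|h\|_{q'}\le C_q\|h\|_2$ on $\Pol_B$. By duality, the
orthogonal projection $P_B$ has norm at most $C_q$ from $L^q$ to $L^2$, hence
on $L^r$ for $q\le r\le2$.

Next, if $1<r\le2$ and the $h_i$ are independent with mean zero, the dual form
of Rosenthal's inequality \cite[Th.~1]{JS} states that
\begin{equation}\label{e:ros}
\Bigl\|\sum h_i\Bigr\|_r\asymp\inf_{h_i=h_i'+h_i''}
\Bigl\{\Bigl(\sum\|h_i'\|_r^r\Bigr)^{1/r}
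+\Bigl(\sum\|h_i''\|_2^2\Bigr)^{1/2}\Bigr\},
\end{equation}
with constants that depend only on $r$.

\begin{lem}\label{l:gauss}
Let $Q\subseteq(p,2]$ be finite and $\eta>0$. On some torus there are a
finitely supported probability $\mu$, a function $F$ with $\|F\|_2=1$, and
polynomials $F_0,F_1$ with spectra $S_0,S_1$ not containing $0$, such that
\begin{itemize}
\item[$(i)$] $\|F_j-F\|_p<\eta$, and the law of $F$ is within $\eta$ of the
standard complex Gaussian law in Prokhorov's distance;
\item[$(ii)$] $\|M_\mu h-\omega^jh\|_r\le\eta\|h\|_r$ for $h\in\Pol_{S_j}$ and
$r\in Q$.
\end{itemize}
\end{lem}
\begin{proof}
Fix $q\in(p,\min Q)$. With $B$ as above, put
\[
u=|B|^{-1/2}\sum_{n\in B}\e_n,\qquad u'=u-|B|^{-1/2}\sum_{n=1}^N\e_n .
\]
The spectrum of $u'$ is $\{1,\dots,N\}\setminus B$. The usual bound for the
Dirichlet kernel gives $\|u-u'\|_p\le CN^{1/q-1/p}\log N\to0$.

Take the objects in (\ref{e:symbol}), for a $\delta$ that depends only on $q$,
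$Q$ and $\eta$ and is fixed below. Let $A=A_0\cup A_1$. Introduce variables
$z_{i,Y}\in\T$ for $1\le i\le L$ and $Y\subseteq A$, and put, for $a\in A$,
\[
W=\frac1{\sqrt L}\sum_i\prod_Yu(z_{i,Y}),\qquad
W_a=\frac1{\sqrt L}\sum_i\prod_{Y\ni a}u(z_{i,Y})\prod_{Y\not\ni a}u'(z_{i,Y}),
\]
\[
F=f(t)W(z),\qquad F_j=\sum_{a\in A_j}\widehat{f_j}(a)\,t^aW_a(z).
\]
The measure $\mu$ acts on $t$ only.

The $L$ products $w$ that make up $W$ are independent and satisfy
$\int w=\int w^2=0$ and $\|w\|_2=1$. Their norms in $L^{q'}$ are bounded
independently of $N$. By Lyapunov's central limit theorem, we may fix $L$ so
that the law of $W$ is within $\eta$ of the Gaussian law for all $N$. The same
then holds for $F$, by rotation invariance. Since $\|W_a-W\|_p\to0$ as
$N\to\infty$ and $\|W\|_p\le1$, we get $(i)$ for large $N$.

Any $h\in\Pol_{S_j}$ is a sum $\sum_ih_i(t,z_i)$, where $z_i=(z_{i,Y})_Y$ and
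$h_i$ has mean zero in $z_i$. Given $Y\subseteq A$, apply $P_B$ to each $h_i$
in the variable $z_{i,Y}$, and call the sum $T_Yh$. By (\ref{e:ros}) for fixed
$t$, we have $\|T_Yh\|_r\le C\|h\|_r$ for $r\in Q$, where $C$ depends only on
$q$ and $Q$. By construction, $T_Y$ retains exactly the frequencies whose
$t$-component lies in $Y$. On $S_j$, the symbol of $M_\mu-\omega^j$ is a
function of the $t$-component, of modulus at most $2\delta$. The positive and
negative parts of its real and imaginary parts are each of the form
$\int_0^{2\delta}1_{Y_\lambda}\,d\lambda$. So
$\|M_\mu h-\omega^jh\|_r\le8C\delta\|h\|_r$, and it suffices to have taken
$\delta<\min\{1/2,\eta/(8C)\}$.
\end{proof}

Let $\gamma_1,\gamma_2$ be independent standard complex Gaussian variables and
$\Gamma=\gamma_1+\gamma_2+\gamma_1\gamma_2$. As
$\mathbb E\,\Gamma^2\bar\Gamma=2$, the law of $\Gamma$ is not symmetric. Fix
an odd Lipschitz function $\varphi\colon\C\to\R$ of compact support with
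$\mathbb E\,\varphi(\Gamma)=2$.

\begin{lem}\label{l:block}
Let $Q\subseteq(p,2]$ be finite and $\eta>0$. There are a finite set
$A\subseteq\Z\setminus\{0\}$, a polynomial $g\in\Pol_A$ and a probability
$\mu$ carried by finitely many roots of unity such that
\[
\|g\|_p<4,\quad\int\varphi(g)\,dm>1,\quad
\|M_\mu h-\omega h\|_r\le\eta\|h\|_r\quad(h\in\Pol_A,\ r\in Q).
\]
\end{lem}
\begin{proof}
Apply Lemma~\ref{l:gauss} with a small $\eta'$. On the square of its torus,
put
\[
g(x,y)=F_1(x)+F_1(y)+F_1(x)F_0(y),\qquad
A=(S_1\times\{0\})\cup(\{0\}\times S_1)\cup(S_1\times S_0).
\]
Then $g$ is close in $L^p$ to $F(x)+F(y)+F(x)F(y)$, which gives the first two
inequalities. The projections of $\Pol_A$ onto the first two pieces of $A$ are
conditional expectations, so the third projection has norm at most $3$. On the
three pieces, $M_{\mu\otimes\mu}-\omega$ has norm at most $\eta'$, $\eta'$ and
$2\eta'$. Its norm on $\Pol_A$ is therefore at most $8\eta'$.

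Now compose with $\kappa_N$ from (\ref{e:kappa}) and let $N\to\infty$. The
integral of $\varphi(g)$ converges, and the norms converge uniformly on the
unit sphere of the finite-dimensional space $\Pol_A$. Each atom of
$\mu\otimes\mu$ is a limit of points $\kappa_N(s_N)$ with $s_N$ a root of
unity. We replace the atom by $s_N$, which changes the symbol on $A$ by
$o(1)$. All three inequalities hold for small $\eta'$ and large~$N$.
\end{proof}

\subsection{Main result}

\begin{thm}\label{t:crit}
Let $I\subseteq[1,\infty)$ be an open or closed half-line that contains $2$.
There is a set $E\subseteq\Z$ such that $L^p_E$ has complex \umap\ for
$p\in I$ and fails real \umap\ for $p\in[1,\infty)\setminus I$.
\end{thm}
\begin{proof}
For $I=[1,\infty)$, take $E=\{k!\}$ \cite[Th.~10.3.1]{N}. Otherwise choose
$p_k\in[1,2)\setminus I$ and $q_k\in I\cap(1,2]$ such that every $p\notin I$
is at most $p_k$ for all large $k$, and every $p\in I$ is at least some $q_k$.
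Take odd primes $\ell_k\ge2^k$, and put $\omega_k=\e^{2\pi\ii/\ell_k}$,
$\eta_k=2^{-k}/\ell_k$ and $Q_k=\{q_1,\dots,q_k\}$. With these data,
Lemma~\ref{l:block} provides $A_k$, $g_k$ and $\mu_k$.

Let $E=\bigcup E_k$ with $E_k=N_kA_k$, and let $\mu_k'$ be the image of
$\mu_k$ under $\e^{\ii\theta}\mapsto\e^{\ii\theta/N_k}$, $-\pi<\theta\le\pi$.
Here $N_k\ge2^k\ell_k$ is chosen inductively as a multiple of $N_{k-1}$ and of
the orders of all atoms of $\mu_1',\dots,\mu_{k-1}'$, so large that
\begin{equation}\label{e:Nk}
\pi\sum_{n\in E_1\cup\dots\cup E_{k-1}}|n|\le\eta_kN_k .
\end{equation}

If $p\notin I$, the escaping sequence $g_k(t^{N_k})$ is bounded in $L^p$, and
$\int\varphi(g_k)\,dm>1$. So real \Sy p fails. As $p<2$, real \umap\ fails by
Theorem~\ref{t:tis}.

By Lemma~\ref{l:sym} and Theorem~\ref{t:tis}$(i)$, it remains to prove complex
\Sy r for $r=q_i$. All operator norms below are taken on $L^r_E$, and $k\ge i$.
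As $\bigcup_{j\ge k}E_j=E\cap N_k\Z$, the projection $\pi_k$ onto
$\Pol_{E_k}$ has norm at most $2$. Thus
$R_k(\epsilon)=\Id+(\epsilon-1)\pi_k$ has norm at most $5$ for
$\epsilon\in\T$. The symbol of $M_{\mu_k'}$ equals $1$ on the blocks after
$E_k$, and is within $\pi|n|/N_k$ of $1$ at each $n$ in an earlier block. By
(\ref{e:Nk}) and Lemma~\ref{l:block},
\[
\|M_{\mu_k'}-R_k(\omega_k)\|\le3\eta_k .
\]
Fix $\epsilon\in\T$, choose $0\le j_k<\ell_k$ with
$|\omega_k^{j_k}-\epsilon|\le\pi/\ell_k$, and let $\nu_k$ be the $j_k$th
convolution power of $\mu_k'$. It is carried by the arc
$|\theta|\le\pi2^{-k}$, and by telescoping
\[
\|M_{\nu_k}-R_k(\epsilon)\|\le15\ell_k\eta_k+2\pi/\ell_k\le22\cdot2^{-k}.
\]

Let $g$ have spectrum in $E_K\cup\dots\cup E_{K'}$, and put
$\nu=\nu_K*\dots*\nu_{K'}$. Since the $M_{\nu_k}$ are contractions,
\[
\|M_\nu g-\epsilon g\|_r\le\Bigl(\prod_{k\ge K}(1+22\cdot2^{-k})-1\Bigr)\|g\|_r
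=o(1)\|g\|_r\qquad(K\to\infty).
\]
All translates $g(s\,\cdot)$ have the same norm as $\epsilon g$. Applying a
norming functional of $\epsilon g$ and the uniform convexity of $L^r$, we
deduce that $\int\|g(s\,\cdot)-\epsilon g\|_r\,d\nu(s)=o(1)\|g\|_r$. Moreover
$\nu$ is carried by the arc $|\theta|\le\pi2^{1-K}$. For a bounded Lipschitz
function $\psi$ on $\T\times\C$ and for $g$ bounded in $L^r$, we get
\[
\int\psi(t,g(t))\,dm=\iint\psi(st,g(st))\,dm(t)\,d\nu(s)
=\int\psi(t,\epsilon g(t))\,dm+o(1).
\]
This proves complex \Sy r.
\end{proof}

In particular, take $I=(1,\infty)$. Then $L^p_E$ has complex \umap\ for all
$1<p<\infty$, while $L^1_E$, and by (F3) also $\Cont_E$, fails real \umap.

\section{Summary of results. A question}\label{s:sum}

In a general separable Banach space, block unconditionality for an
unconditional commuting a.s.\ is equivalent to \umap. In $L^p_E$
$(1\le p<\infty)$ and in $\Cont_E$, property \UP\ alone is equivalent to it.

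Let $\Pi(E)$ be the set of $p\in[1,\infty)$ such that $L^p_E$ has \umap, for a
fixed choice of signs.
\begin{itemize}
\item If $E$ fails \J\infty, then $\Pi(E)=\{2,4,\dots,2n\}$ for some $n$, by
\cite[Th.~8.2.1]{N}.
\item If $E$ has \J\infty, then $\Pi(E)$ is the union of the even integers and
of $I(E)=\{p:E\text{ has }\Sy p\}$, which is empty or a half-line
(Th.~\ref{t:tis}).
\item The set $I(E)$ may then be empty (Th.~\ref{t:J}) or any half-line that
contains $2$ (Th.~\ref{t:crit}). For a Sidon set with \J\infty, it is
$[1,\infty)$ (Prop.~\ref{p:mom}).
\end{itemize}
By contrast, being a \umbs\ in $L^p$ is one and the same property for all $p$
that are not even integers (Th.~\ref{t:umbs}).

The possible sets $\Pi(E)\cap[1,2]$ are thus completely determined. Above $2$
our description is not complete: the method of Section~\ref{s:crit} always
yields \Sy2, and so cannot decide the following.

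\medskip\noindent{\bf Question } Can the endpoint of $I(E)$ lie in
$(2,\infty)$?

\end{document}
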